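\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[top=2.4cm,bottom=2.4cm,left=2cm,right=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\title{Hidden moduli in definable Lipschitz geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the definable bilipschitz classification of all closed germs in $\R^m$ embeds into a single bilipschitz class, and that it does so inside a single definable homeomorphism class. Consequently, an o-minimal structure on $\R$ is polynomially bounded if and only if every bilipschitz trivial definable family of germs has finitely many definable bilipschitz types. The moduli which appear otherwise are invisible to arbitrary bilipschitz maps, and they occur already for isolated singularities. We also obtain a semialgebraic set which is bilipschitz trivial along a line, although no definable bilipschitz change of embedding turns that line into a Whitney stratum.
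\end{abstract}

In this paper we compare two meanings of ``having the same Lipschitz geometry'' for sets definable in an o-minimal structure on $\R$: the homeomorphism may be arbitrary, or it may be required to be definable.

Lipschitz stratifications were introduced by Mostowski \cite{Mos} and constructed in increasing generality by Parusi\'nski \cite{Par}, Nguyen and Valette \cite{NV}, and Halupczok and Yin \cite{HY}. They yield bilipschitz trivializations, but these come from flows and need not be definable. Halupczok and Yin single out this gap, since only definable maps have a meaning over other real closed fields. In the polynomially bounded case, Valette \cite{Val} obtained definable trivializations on the pieces of a suitable partition. One may therefore hope that bilipschitz triviality, whenever it holds, can be made definable, at least generically and once the obvious topological obstructions vanish. We show that this is false, and that every possible definable modulus occurs as an obstruction.

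\begin{theo}[Universality]\label{main}
There is a polyhedral cone $C$ of dimension $8$ with the following property. In any o-minimal structure on $\R$, one can associate with each closed definable germ $0\in Z\subseteq\R^m$ a definable germ $X_Z$ such that:
\begin{enumerate}
\item $X_Z$ is bilipschitz equivalent to $\R^m\times C$;
\item $X_Z$ is definably homeomorphic to $\R^m\times C$;
\item $X_Z$ and $X_{Z'}$ are definably bilipschitz equivalent if and only if the pairs $(\R^m,Z)$ and $(\R^m,Z')$ are.
\end{enumerate}
\end{theo}

The full statement, Theorem~\ref{thm.main}, encodes functions as well as sets. Applied to power functions, it gives a new description of polynomial boundedness.

\begin{theo}[Dichotomy]\label{dich}
An o-minimal structure on the real field is polynomially bounded if and only if every bilipschitz trivial definable family of germs contains only finitely many definable bilipschitz types.
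\end{theo}

The ``only if'' part is Valette's theorem. It is well known that exponential structures contain families with a continuum of Lipschitz types, such as the cusps $|y|\le x^\lambda$, but there the exponent is an invariant of the metric space. In our families the metric space does not change up to bilipschitz equivalence, and yet the exponent is remembered by every definable map. This does not depend on the singularities being non-isolated.

\begin{theo}[Isolated singularities]\label{isol}
There is an $\R_{\exp}$-definable family of $9$-dimensional germs $Y_\lambda$, $1\le\lambda\le2$, semialgebraic for rational $\lambda$, such that each $Y_\lambda\setminus\{0\}$ is a Lipschitz manifold, and any two of the germs are bilipschitz equivalent and definably homeomorphic. For $\lambda\ne\mu$, no bilipschitz homeomorphism $Y_\lambda\to Y_\mu$ is definable in any o-minimal structure.
\end{theo}

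The closest earlier work is Milnor's counterexample to the Hauptvermutung \cite{Mil}, whose manifolds we use. The infinite repetition argument of Mazur and Stallings \cite{Sta} shows that the cones over them are homeomorphic. Done self-similarly, it makes them bilipschitz equivalent; for Lipschitz aspects of the Hauptvermutung, see Siebenmann and Sullivan \cite{SS}. By Shiota's theorem \cite{Shi} these cones are not even definably homeomorphic, so the obstruction there is topological and discrete. We cancel that obstruction by inserting both an $h$-cobordism and its inverse into a cone, at two very different scales. What remains is the pair of scales, which can be any definable data. The main technical point is a version of the repetition argument which stops after finitely many steps and depends in a Lipschitz way on the two scales (Proposition~\ref{prop.erase}).

These results are limitative, and they fall short of a moduli theory for exponential structures. In particular, we do not know whether definable bilipschitz equivalence is a definable relation on every definable family.

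Section~\ref{sect.state} contains the construction, the full statement, its consequences and an overview of the proof. The ingredients are collected in Section~\ref{sect.ingred}, and the proof is given in Section~\ref{sect.proof}.

\section{Definable Lipschitz types}\label{sect.state}

\subsection{Basic notation}

\begin{notn}[Structures and metrics]
We fix an o-minimal expansion $\cR$ of the real field; \emph{definable} means definable in $\cR$ with parameters. See \cite{Dri} for background. We write $\norm{\cdot}$ for the maximum norm, and subsets of $\R^n$ carry the induced (outer) metric. Germs are taken at the origin. We write $f\lesssim g$ if $f\le Kg$ for a constant $K$, and $f\ll g$ if $f/g\to0$. A family $(X_q)_{q\in Q}$ of germs is \emph{bilipschitz trivial} if its total space, near $Q\times\{0\}$, is bilipschitz homeomorphic over $Q$ to a product, by a map preserving the origins.
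\end{notn}

\begin{defn}[Contact equivalence]
Two germs $\rho,\sigma\colon(\R^m,0)\to([0,\infty),0)$ are \emph{definably contact equivalent} if there is a definable bilipschitz homeomorphism $h$ of $(\R^m,0)$ with $\rho\lesssim\sigma\circ h\lesssim\rho$.
\end{defn}

For non-negative functions, this is the definable form of the equivalence studied in \cite{BCFR}. If $\rho$ and $\sigma$ are the distance functions to closed germs $Z$ and $Z'$, the two inequalities hold exactly when $h(Z)=Z'$.

\subsection{Cones with walls}\label{sect.walls}

Let $M=L(7,1)\times S^4$ and $M'=L(7,2)\times S^4$. Milnor \cite{Mil} proved that these closed $7$-manifolds are $h$-cobordant, and that Reidemeister torsion distinguishes them as PL manifolds.

Let $A$ be a PL $h$-cobordism from $M$ to $M'$. By the $s$-cobordism and realization theorems \cite[Chapter~6]{RS}, there is an $h$-cobordism $B$ from $M'$ to $M$ such that the composite $AB$ is a product. After changing the identification of the far end of $B$ with $M$, it is a product relative to both ends. In the same way $B$ has a right inverse $A'$. Then $A\cong ABA'\cong A'$ relative to the ends, so $BA$ is also a product relative to both ends.

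\begin{notn}[Embeddings]
For $N$ large, we embed $M$ and $M'$ as polyhedra in $\{y\in\R^N:\norm y=1\}$, and we let $C$ and $C'$ be the infinite cones over them. By general position, we may embed $A$ and $B$ as polyhedra in the shell $\frac12\le\norm y\le1$ so that:
\begin{itemize}
\item $A$ agrees with $C$ near $\norm y=1$ and with $C'$ near $\norm y=\frac12$;
\item $B$ agrees with $C'$ near $\norm y=1$ and with $C$ near $\norm y=\frac12$.
\end{itemize}
The embeddings respect the given identifications of the ends.
\end{notn}

\begin{defn}[The sets $C_{a,b}$ and $X_\rho$]
For $0\le b\le a$, let $C_{a,b}\subseteq\R^N$ be the set which agrees with
\[
\begin{array}{ll}
C & \text{for } a\le\norm y,\\
aA & \text{for } a/2\le\norm y\le a,\\
C' & \text{for } b/2\le\norm y\le a/2,\\
(b/2)B & \text{for } b/4\le\norm y\le b/2,\\
C & \text{for } \norm y\le b/4.
\end{array}
\]
In particular $C_{0,0}=C$, and $C_{1,0}$ agrees with $C'$ near the origin. We call $aA$ and $(b/2)B$ the \emph{walls}. For a function $\rho$ from a subset of $\R^m$ to $[0,\frac12]$, set
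\[
X_\rho=\{(x,y): y\in C_{\rho(x)^2,\,\rho(x)^4}\}.
\]
\end{defn}

The set $X_\rho$ is semialgebraic in $\rho$, so it is definable whenever $\rho$ is, uniformly in parameters.

\subsection{The main result and its consequences}

\begin{thm}\label{thm.main}
Let $U\subseteq\R^m$ and let $\rho\colon U\to[0,\frac12]$ be definable and Lipschitz.
\begin{enumerate}
\item There is a bilipschitz homeomorphism $X_\rho\to U\times C$ over $U$.
\item There is a definable homeomorphism $X_\rho\to U\times C$ over $U$.
\end{enumerate}
Both maps are the identity outside $\{\rho(x)^4/4\le\norm y\le\rho(x)^2\}$. Moreover, for definable Lipschitz germs $\rho,\sigma\colon(\R^m,0)\to([0,\infty),0)$, the following are equivalent:
\begin{enumerate}
\item[(a)] the germs $X_\rho$ and $X_\sigma$ are definably bilipschitz equivalent;
\item[(b)] some definable bilipschitz homeomorphism of $(\R^{m+N},0)$ takes $X_\rho$ to $X_\sigma$;
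\item[(c)] $\rho$ and $\sigma$ are definably contact equivalent.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $X_Z=X_\rho$ with $\rho=\dist(\cdot,Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dich}]
In a polynomially bounded structure, every definable family of germs has finitely many definable bilipschitz types, by \cite{Val}. If $\cR$ is not polynomially bounded, it defines the exponential, by \cite{Miller}. The function $\rho(\lambda,x)=|x|^\lambda$ is then definable, and it is Lipschitz on $[1,2]\times[-\frac12,\frac12]$. By part~(1) of Theorem~\ref{thm.main}, the family $(X_{\rho(\lambda,\cdot)})_\lambda$ is bilipschitz trivial. Since $|x|^\lambda$ and $|x|^\mu$ are not contact equivalent for $\lambda\ne\mu$, its members are pairwise not definably bilipschitz equivalent.
\end{proof}

The same argument applies to any definable family $(Z_q)$ of closed germs. It produces a definable family of germs, all bilipschitz equivalent to one another, on which definable bilipschitz equivalence is exactly the ambient definable equivalence of the $Z_q$.

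\begin{cor}[Undecidability]
No algorithm decides whether two semialgebraic germs are semialgebraically bilipschitz equivalent, even if they are known to be bilipschitz equivalent and semialgebraically homeomorphic.
\end{cor}

\begin{proof}
Embed closed triangulated $4$-manifolds as polyhedra in the boundary of a cube in $\R^{12}$, and let $Z$ be the cone over the image. Two such pairs $(\R^{12},Z)$ are semialgebraically bilipschitz equivalent if and only if the manifolds are PL homeomorphic. One direction is uniqueness of embeddings in this codimension \cite[Chapter~5]{RS}. The other follows from uniqueness of links and \cite{Shi}, as in Lemma~\ref{lem.distinct} below. A formula for $X_Z$ can be computed from the triangulation, so Markov's theorem \cite{Mar} applies.
\end{proof}

Bilipschitz triviality along a real stratum does not imply the Whitney conditions in a given embedding. The next statement shows that one cannot repair this by choosing a better definable embedding. It is proved in Subsection~\ref{sect.whit}.

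\begin{prop}[No Whitney model]\label{prop.whit}
Let $m=1$, $\rho(x)=|x|$ and $\Sigma=\R\times\{0\}$. The semialgebraic germ $X_\rho$ is bilipschitz trivial and semialgebraically topologically trivial along $\Sigma$. However, if $h$ is a definable bilipschitz homeomorphism from $X_\rho$ onto a germ $Y\subseteq\R^n$, then $h(\Sigma)$ is not a stratum of any Whitney stratification of $Y$. In particular, it is not a stratum of a Lipschitz stratification.
\end{prop}

\subsection{Overview of the main proof}

Since $AB$ is a product, the two walls cancel, and this gives the definable homeomorphism. To let them meet, one has to compress the region between them, so this map is far from bilipschitz when $b\ll a$.

To get a bilipschitz map, we cut the region between the walls into shells of bounded ratio and write each shell as $BA$. We then regroup:
\[
A(BA)(BA)\cdots(BA)B=(AB)(AB)\cdots(AB).
\]
Each point moves by an amount comparable to its norm. The number of shells jumps as $b/a$ varies, and for arbitrary product structures on $AB$ and $BA$ there is no reason why the maps before and after a jump should be isotopic. Lemma~\ref{lem.coherent} chooses the product structures so that they are.

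A definable map cannot imitate this. Rescaling it along a definable curve gives a definable limit. Between the walls the limit of the set is $\R^m\times C'$, and far outside them it is $\R^m\times C$. These two sets are not definably homeomorphic, so the positions of the walls are preserved up to bounded factors.

\section{Ingredients}\label{sect.ingred}

\subsection{Definable limits}

The first lemma is a form of the rescaling argument of \cite{BL,Sam}. Convergence of closed sets means Hausdorff convergence on bounded sets.

\begin{lem}\label{lem.limit}
Let $h\colon X\to X'$ be a definable bilipschitz homeomorphism of closed germs. Let $c(s)\in X$ and $t(s)>0$ be definable and tend to $0$ as $s\to0$. Then $(X-c)/t$ and $(X'-h(c))/t$ converge, and their limits are definably bilipschitz equivalent by a map fixing $0$. If $h$ is a global homeomorphism of closed sets fixing $0$, the same holds with $c=0$ and $t\to\infty$.
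\end{lem}

\begin{proof}
For each $z$, the distance from $z$ to $(X-c)/t$ is a bounded definable function of $s$, so it converges. Hence the sets converge to a definable set, and likewise for $X'$. Extend $h$ to a definable Lipschitz map on the ambient space, using the formula $\inf_x(h_i(x)+K\norm{x-z})$ in each coordinate. The maps $z\mapsto(h(c+tz)-h(c))/t$ are uniformly Lipschitz and fix $0$. By o-minimality they converge pointwise, hence uniformly on bounded sets, to a definable map. The same holds for $h^{-1}$. On the limit sets, the two limit maps are inverse to each other.
\end{proof}

\begin{lem}\label{lem.distinct}
The sets $\R^m\times C$ and $\R^m\times C'$ are not definably homeomorphic.
\end{lem}

\begin{proof}
As $M$ and $M'$ are not homology spheres, the points of $\R^m\times\{0\}$ are exactly the non-manifold points of either set. After a translation, a definable homeomorphism therefore fixes $0$. Definably homeomorphic germs have definably homeomorphic links; this is a standard consequence of Hardt triviality, see \cite{CK} and \cite[Chapter~9]{Dri}. So the joins $S^{m-1}*M$ and $S^{m-1}*M'$ are definably homeomorphic. By Shiota's theorem \cite{Shi}, definably homeomorphic compact polyhedra are PL homeomorphic. A PL homeomorphism preserves the non-manifold locus $S^{m-1}$, and it identifies the links of the $(m-1)$-simplices of that locus. These links are $M$ and $M'$, which contradicts Milnor's result.
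\end{proof}

\subsection{Coherent product structures}

We use the following gluing principle without further comment. Suppose that two spaces are locally bilipschitz equivalent to polyhedra, and that a homeomorphism between them is bilipschitz on each member of a locally finite closed cover. Then it is locally bilipschitz, because nearby points can be joined by paths of length comparable to their distance. A locally bilipschitz homeomorphism of compact sets is bilipschitz.

\begin{notn}[Tubes]
For $0<q\le1$, put $I_q=C\cap\{q\le\norm y\le1\}$ and $I'_q=C'\cap\{q\le\norm y\le1\}$. These are \emph{tubes of ratio $q$}, while $A$ and $B$ are tubes of ratio $\frac12$. If $T$ has ratio $q$ and its inner end matches the outer end of $T'$, the product tube is $T\cdot T'=T\cup qT'$.

An \emph{isomorphism} between tubes with the same ends is a semialgebraic bilipschitz homeomorphism which is the identity on both ends. Isomorphisms are multiplied in the same way as tubes, and $f^{[k]}$ is the product of $k$ copies of $f$. Finally, we set
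\[
D_q=A\cdot I'_q\cdot B=C_{1,q}\cap\{q/4\le\norm y\le1\}.
\]
\end{notn}

By Subsection~\ref{sect.walls}, there are isomorphisms
\[
\alpha\colon A\cdot B\to I_{1/4},\qquad\beta\colon I'_{1/4}\to B\cdot A.
\]
A \emph{radial map} is a map $y\mapsto r(\norm y)\,y/\norm y$ with $r$ increasing. Such maps preserve cones. A family of isomorphisms $f_q$ is \emph{regular} if $(q,y)\mapsto(q,f_q(y))$ is semialgebraic and locally bilipschitz.

\begin{lem}\label{lem.stretch}
There is a regular family of isomorphisms $\psi_q\colon D_q\to I_{q/4}$, $0<q\le1$, with $\psi_1=\alpha$.
\end{lem}

\begin{proof}
Choose $e>\frac12$ such that $A$ agrees with $C'$ for $\frac12\le\norm y\le e$. Consider the radial map which is the identity for $\norm y\ge e$, is multiplication by $1/q$ for $\norm y\le q/2$, and is affine in the radius in between. It takes $D_q$ onto $A\cdot B$. Follow it by $\alpha$, and then by the radial map induced by the increasing affine bijection $[\frac14,1]\to[\frac q4,1]$.
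\end{proof}

There is a second way to trivialize $D_{1/4}$, namely
\[
\Theta=(\alpha\cdot\alpha)\circ(1\cdot\beta\cdot1)\colon\quad
A\cdot I'_{1/4}\cdot B\longrightarrow A\cdot B\cdot A\cdot B\longrightarrow I_{1/16}.
\]
The next lemma makes the two ways compatible. It is a geometric version of the familiar fact that an equivalence of categories can be improved to an adjoint equivalence.

\begin{lem}\label{lem.coherent}
The isomorphism $\beta$ can be chosen so that there is a regular family of isomorphisms $\phi_q\colon D_q\to I_{q/4}$, $\frac14\le q\le1$, with $\phi_1=\alpha$ and $\phi_{1/4}=\Theta$.
\end{lem}

\begin{proof}
Start with any $\beta$, and let $P=\psi_{1/4}\circ\Theta^{-1}$, an automorphism of $I_{1/16}$. For a closed interval $J\subseteq[\frac1{16},1]$, let $P^J$ be the conjugate of $P$ by the radial map induced by the increasing affine bijection $[\frac1{16},1]\to J$, extended by the identity.

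The map $\alpha\cdot\alpha$ fixes the slice $\frac14M$, which lies in the interior of the middle factor $B\cdot A$ of $A\cdot B\cdot A\cdot B$. So if $J_1$ is a small enough interval around $\frac14$, then
\[
(\alpha\cdot\alpha)^{-1}\circ P^{J_1}\circ(\alpha\cdot\alpha)=1\cdot\gamma\cdot1
\]
for an automorphism $\gamma$ of $B\cdot A$. Replace $\beta$ by $\gamma\circ\beta$. This replaces $\Theta$ by
\[
P^{J_1}\circ\Theta=P^{J_1}\circ P^{-1}\circ\psi_{1/4}.
\]
Let the endpoints of $J_t$ move linearly from those of $J_0=[\frac1{16},1]$ to those of $J_1$. The automorphisms $Q_t=P^{J_t}\circ P^{-1}$ form a regular family, and $Q_0$ is the identity. Let $\kappa_q\colon I_{q/4}\to I_{1/16}$ be the radial map which is affine in the radius. Then
\[
\phi_q=\kappa_q^{-1}\circ Q_{4(1-q)/3}\circ\kappa_q\circ\psi_q
\]
has the required properties.
\end{proof}

From now on, $\beta$ and $\phi_q$ are as in this lemma.

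\subsection{Erasing the walls}

\begin{prop}\label{prop.erase}
There are homeomorphisms $G_{a,b}\colon C_{a,b}\to C$, for $0\le b\le a$, which are the identity outside $\{b/4\le\norm y\le a\}$ and such that $(a,b,y)\mapsto(a,b,G_{a,b}(y))$ is bilipschitz.
\end{prop}

\begin{proof}
We first treat $a=1$, writing $\Phi_q$ for $G_{1,q}$.

\medskip
\textbf{Step 1: Definition.}
Suppose that $q=4^{-k}r$ with $k\ge0$ and $\frac14\le r\le1$. On $D_q$, let $\Phi_q$ be the composite
\[
A\cdot(I'_{1/4})^{k}\cdot I'_r\cdot B
\ \xrightarrow{\ 1\cdot\beta^{[k]}\cdot1\cdot1\ }\
A\cdot(B\cdot A)^k\cdot I'_r\cdot B=(A\cdot B)^k\cdot D_r
\ \xrightarrow{\ \alpha^{[k]}\cdot\phi_r\ }\ I_{q/4}.
\]
Extend it by the identity. The pairs $(k,\frac14)$ and $(k+1,1)$ give the same map, because $\phi_{1/4}=\Theta$ and $\phi_1=\alpha$. For $q=0$, use infinitely many factors $\beta$ and $\alpha$, and put $\Phi_0(0)=0$.

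Both arrows preserve a decomposition into shells of ratio at least $\frac1{16}$. The following properties are immediate from this and from the definition:
\begin{align}
\norm y/64\le\norm{\Phi_q(y)}&\le64\norm y, \label{eq.norm}\\
\Phi_q(y)&=\Phi_0(y) &&\text{if }\norm y\ge16q, \label{eq.stable}\\
\Phi_{q/4}(y/4)&=\Phi_q(y)/4 &&\text{if }\norm y\le\tfrac12. \label{eq.scale}
\end{align}

\medskip
\textbf{Step 2: The map $(q,y)\mapsto(q,\Phi_q(y))$ is bilipschitz.}
It is locally bilipschitz where $y\ne0$. For $q>0$ this follows by gluing, and for $q=0$ from \eqref{eq.stable}. Being the identity for $\norm y\ge1$, it is therefore bilipschitz on $\{\norm y\ge\frac1{64}\}$.

Take two points $p=(q,y)$ and $p'=(q',y')$ with $\norm{y'}\le\norm y$. If $\norm{p-p'}\ge\norm y/2$, the Lipschitz inequality follows from \eqref{eq.norm}. Suppose that $\norm{p-p'}<\norm y/2$. As long as $\norm y\le\frac18$ and $q,q'\le\frac14$, multiply both points by $4$. By \eqref{eq.scale}, this does not change the difference quotient. When the process stops, there are two cases.
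\begin{itemize}
\item If $\norm y\ge\frac1{32}$, both points lie in $\{\norm y\ge\frac1{64}\}$, where the inequality is known.
\item If $\norm y<\frac1{32}$, then one of $q,q'$ exceeds $\frac14$, so both exceed $\frac18$. The map is then the identity at both points.
\end{itemize}
Thus the map is Lipschitz. Its inverse satisfies \eqref{eq.norm}, satisfies \eqref{eq.scale} for $\norm y\le\frac1{128}$, and is the identity for $\norm y\le q/4$. So the same argument applies to it, with other constants.

\medskip
\textbf{Step 3: General $a$.}
Put $G_{a,b}(y)=a\,\Phi_{b/a}(y/a)$ for $a>0$, and let $G_{0,0}$ be the identity. The function $H(q,y)=\Phi_q(y)-y$ is Lipschitz and bounded, and it vanishes for $\norm y\ge1$. We must show that $aH(b/a,y/a)$ is Lipschitz in $(a,b,y)$.

Take two points with $a\ge a'>0$, and put $p=(b,y)/a$ and $p'=(b',y')/a'$. Then
\[
\norm{aH(p)-a'H(p')}\le(a-a')\sup\norm H+a'\norm{H(p)-H(p')}.
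\]
If $\norm y\le2a$, then
\[
a'\norm{p-p'}\le\norm{(b,y)-(b',y')}+2(a-a'),
\]
which suffices. If $\norm y>2a$, then $H(p)=0$, and either $H(p')=0$ as well, or $\norm{y-y'}\ge a'$. In the latter case we use that $H$ is bounded. The case $a'=0$ also follows from the boundedness of $H$. The inverse is treated in the same way.
\end{proof}

\section{The main proof}\label{sect.proof}

We first prove Theorem~\ref{thm.main}, writing $a=\rho^2$ and $b=\rho^4$. These functions are Lipschitz, and $b\le a/4$.

\subsection{The two trivializations}

For (1), take $(x,y)\mapsto(x,G_{a(x),b(x)}(y))$. This map and its inverse are Lipschitz by Proposition~\ref{prop.erase}.

For (2), take
\[
(x,y)\longmapsto(x,\,a\,\psi_{b/a}(y/a))\qquad\text{if }\rho(x)>0\text{ and }b/4\le\norm y\le a,
\]
and the identity elsewhere. This is a definable bijection, and it is a homeomorphism over $\{\rho>0\}$ by Lemma~\ref{lem.stretch}. It moves each point by at most $2a(x)$, so it and its inverse are also continuous over $\{\rho=0\}$.

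\subsection{The definable classification}

The implication (b) $\Rightarrow$ (a) is trivial.

\begin{proof}[Proof of (c) $\Rightarrow$ (b)]
After applying $h\times\mathrm{id}$, we may assume that $\rho\lesssim\sigma\lesssim\rho$. Put $\tilde a=\sigma^2$ and $\tilde b=\sigma^4$. Let $r_x$ be the piecewise affine homeomorphism of $[0,\infty)$ which takes the break points
\[
0,\ b/2,\ a/2,\ a\qquad\text{to}\qquad0,\ \tilde b/2,\ \tilde a/2,\ \tilde a
\]
and has slope $1$ beyond $a$. It is the identity when $\rho(x)=0$. Since $b\le a/4$ and $\tilde b\le\tilde a/4$, all slopes are bounded above and below by positive constants. The break points and their images are Lipschitz in $x$. Hence $r_x(t)$ and $r_x^{-1}(t)$ are Lipschitz in $(x,t)$ and comparable to $t$. Therefore
\[
(x,y)\longmapsto\bigl(x,\ r_x(\norm y)\,y/\norm y\bigr)
\]
is a definable bilipschitz homeomorphism of $(\R^{m+N},0)$. On the shells containing the walls it is a homothety, and between them it preserves cones. So it takes $X_\rho$ to $X_\sigma$.
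\end{proof}

\begin{proof}[Proof of (a) $\Rightarrow$ (c)]
Let $h\colon X_\rho\to X_\sigma$ be a definable bilipschitz homeomorphism. By (2), the non-manifold locus of both germs is $\R^m\times\{0\}$. So $h(x,0)=(h_0(x),0)$ for a definable bilipschitz homeomorphism $h_0$ of $(\R^m,0)$. By symmetry, it suffices to show that $\rho\lesssim\sigma\circ h_0$.

Otherwise, curve selection gives a definable curve $x(s)\to0$ along which $\rho>0$ and $\sigma\circ h_0\ll\rho$. Write $\rho$ and $\sigma$ for the values at $x(s)$ and $h_0(x(s))$. Both tend to $0$, so there is a definable $t(s)$ with
\[
\max\{\rho^4,\sigma^2\}\ll t\ll\rho^2;
\]
for instance, take the geometric mean of the two sides. We apply Lemma~\ref{lem.limit} with $c(s)=(x(s),0)$.

At distance $O(t)$ from $x(s)$, the function $\rho$ changes only by $O(t)=o(\rho)$. There the outer wall has size $\gg t$ and the inner wall has size $\ll t$. So the limit of $(X_\rho-c)/t$ is $\R^m\times C'$. At distance $O(t)$ from $h_0(x(s))$, both walls of $X_\sigma$ have size $O(\sigma^2+t^2)=o(t)$. So the limit of $(X_\sigma-h(c))/t$ is $\R^m\times C$. This contradicts Lemma~\ref{lem.distinct}.
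\end{proof}

This proves Theorem~\ref{thm.main}.

\subsection{Isolated singularities}

\begin{proof}[Proof of Theorem~\ref{isol}]
The manifold $M$ bounds $L(7,1)\times D^5$. Enlarging $N$ if necessary, embed two copies of the latter as compact polyhedra $K_-\subseteq\{\norm y\le1\}$ and $K_+\subseteq\{\norm y\ge1\}$, each with boundary $M$ and agreeing with $C$ near $\norm y=1$. Let $Y_\lambda\subseteq\R\times\R^N$ consist of the origin and, over each small $x>0$, the set
\[
x^9K_-\ \cup\ \bigl(C_{x^{2\lambda},\,x^{4\lambda}}\cap\{x^9\le\norm y\le x^{3/2}\}\bigr)\ \cup\ x^{3/2}K_+.
\]
Each fibre is a closed PL manifold, and radial maps trivialize the fibres locally in $x$. So $Y_\lambda\setminus\{0\}$ is a Lipschitz manifold. Let $Y$ be defined in the same way with $C$ in place of $C_{x^{2\lambda},x^{4\lambda}}$.

The two maps of Theorem~\ref{thm.main} for $\rho=x^\lambda$ only move points with $x^8/4\le\norm y\le x^2$. Extended by the identity on the two caps, they give homeomorphisms $Y_\lambda\to Y$. The second is definable, and semialgebraic if $\lambda$ is rational. The first is still bilipschitz. Indeed, a point $(x,y)$ with $x^8/4\le\norm y\le x^2$ is moved by $O(\norm y)$, while its distance to the caps is $\gtrsim\norm y$.

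Now let $\lambda<\mu$, and suppose that $h\colon Y_\lambda\to Y_\mu$ is bilipschitz and definable in some o-minimal structure. This structure defines $x^\lambda$ and $x^\mu$, which can be read off from the walls. Choose a rational $\nu$ with
\[
2\lambda<\nu<\min\{2\mu,4\lambda\}.
\]
Apply Lemma~\ref{lem.limit} with $t=s^\nu$ and $c(s)=(s,s^9k)$, where $k\in K_-$. The limit of $(Y_\lambda-c)/t$ is $\R\times C'$.

Write $h(c)=(x',y')$. Then $x'$ is comparable to $s$, so at this point both walls of $Y_\mu$ and its inner cap have size $o(t)$, while the outer cap has size $\gg t$.
\begin{itemize}
\item If $\norm{y'}=O(t)$, the limit of $(Y_\mu-h(c))/t$ is a translate of $\R\times C$. This contradicts Lemma~\ref{lem.distinct}.
\item If $\norm{y'}\gg t$, the limit is the product of $\R$ with a translate of a tangent cone of $C\setminus\{0\}$ or of $K_+\cup(C\cap\{\norm y\le1\})$ at a point other than $0$. This is a topological manifold, whereas $\R\times C'$ is not.\qedhere
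\end{itemize}
\end{proof}

\subsection{Non-existence of a Whitney model}\label{sect.whit}

\begin{proof}[Proof of Proposition~\ref{prop.whit}]
The triviality statements are parts (1) and (2) of Theorem~\ref{thm.main}. Suppose that $h(\Sigma)$ is a stratum of a Whitney stratification of $Y$. Apply Lemma~\ref{lem.limit} with $c(s)=(s,0)$ and $t=s^2$. The limit of $(X_\rho-c)/t$ is $\R\times C_{1,0}$. Let $Z$ be the limit of $(Y-h(c))/t$.

We claim that $Z$ is a cone. Given $\varepsilon>0$, condition (b) provides a neighbourhood of the origin with the following property. For $w\in h(\Sigma)$ and $z\in Y$ in that neighbourhood, the vector $z-w$ is within $\varepsilon\norm{z-w}$ of the tangent space at $z$ of the stratum containing $z$. By the viability theorem \cite[Chapter~3]{Aub}, every such $z$ is the starting point of curves in $Y$ satisfying
\[
\norm{\dot z\mp(z-w)}\le\varepsilon\norm{z-w},
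\]
for either choice of sign. On a bounded time interval, these curves satisfy
\[
z(\tau)-w=e^{\pm\tau}(z(0)-w)+O(\varepsilon\norm{z(0)-w}).
\]
Taking $w=h(c(s))$, rescaling by $t$, and letting $s$ and then $\varepsilon$ tend to $0$, we find that $e^{\pm\tau}Z\subseteq Z$. This proves the claim.

So $\R\times C_{1,0}$ is definably bilipschitz equivalent to a cone $Z$, with the origins corresponding. Apply Lemma~\ref{lem.limit} twice more with $c=0$, once with $t\to0$ and once with $t\to\infty$. The first limit of $\R\times C_{1,0}$ is $\R\times C'$, and the second is $\R\times C$. Both are thus definably homeomorphic to $Z$, which contradicts Lemma~\ref{lem.distinct}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aub} J.-P. Aubin, \emph{Viability Theory}, Birkh\"auser, 1991.

\bibitem{BL} A. Bernig and A. Lytchak, Tangent spaces and Gromov--Hausdorff limits of subanalytic spaces, \emph{J. Reine Angew. Math.} 608 (2007).

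\bibitem{BCFR} L. Birbrair, J. C. F. Costa, A. Fernandes and M. A. S. Ruas, $\mathcal K$-bi-Lipschitz equivalence of real function-germs, \emph{Proc. Amer. Math. Soc.} 135 (2007).

\bibitem{CK} M. Coste and K. Kurdyka, On the link of a stratum in a real algebraic set, \emph{Topology} 31 (1992).

\bibitem{Dri} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{HY} I. Halupczok and Y. Yin, Lipschitz stratifications in power-bounded o-minimal fields, \emph{J. Eur. Math. Soc.} 20 (2018).

\bibitem{Mar} A. A. Markov, Insolubility of the problem of homeomorphy, \emph{Proc. Internat. Congress Math. 1958}, Cambridge University Press, 1960.

\bibitem{Miller} C. Miller, Exponentiation is hard to avoid, \emph{Proc. Amer. Math. Soc.} 122 (1994).

\bibitem{Mil} J. Milnor, Two complexes which are homeomorphic but combinatorially distinct, \emph{Ann. of Math.} 74 (1961).

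\bibitem{Mos} T. Mostowski, Lipschitz equisingularity, \emph{Dissertationes Math.} 243 (1985).

\bibitem{NV} N. Nguyen and G. Valette, Lipschitz stratifications in o-minimal structures, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016).

\bibitem{Par} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 27 (1994).

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Sam} J. E. Sampaio, Bi-Lipschitz homeomorphic subanalytic sets have bi-Lipschitz homeomorphic tangent cones, \emph{Selecta Math.} 22 (2016).

\bibitem{Shi} M. Shiota, O-minimal Hauptvermutung for polyhedra I, \emph{Invent. Math.} 196 (2014).

\bibitem{SS} L. Siebenmann and D. Sullivan, On complexes that are Lipschitz manifolds, in \emph{Geometric Topology}, Academic Press, 1979.

\bibitem{Sta} J. Stallings, On infinite processes leading to differentiability in the complement of a point, in \emph{Differential and Combinatorial Topology}, Princeton University Press, 1965.

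\bibitem{Val} G. Valette, Lipschitz triangulations, \emph{Illinois J. Math.} 49 (2005).

\end{thebibliography}

\end{document}
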